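\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill\nobreak$\Box$\par\bigbreak}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\Zpb}{\overline{\Z}_p}
\newcommand{\Fpb}{\overline{\F}_p}
\newcommand{\HH}{\mathcal H}
\newcommand{\AF}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\tr}{{\rm tr}}
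\newcommand{\ps}{\par\smallskip}

\title{Some $p$-adic Hecke algebras are connected over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract : } Let $G$ be a simply connected semisimple group over $\Q$ with $G(\R)$ compact, and fix a tame level. Call two Hecke eigensystems {\it linked} if they are joined by a chain of Galois conjugations and of congruences modulo the single prime $p$. We bound the number of linkage classes explicitly and independently of $p$, and show that each class contains a form of bounded weight and level. For the groups $G_2$, $\Spin_7$, $\Spin_8$ and $\Spin_9$ over $\Z$ there is exactly one class, for every $p$. A density version holds for all simply connected groups with discrete series.

\bigskip

\section*{Introduction}

The eigencurve is a disjoint union of open and closed parts indexed by the Hecke eigensystems modulo $p$. For $p\leq 7$ and tame level $1$ all these eigensystems are Eisenstein, and Chenevier \cite{Ch} starts from this fact to identify the whole curve. For a larger prime, or a larger group, the residual eigensystems become numerous, and no $p$-adic family passes from one to another. This decomposition, however, depends on the choice of a place of $\Qb$ above $p$. Maeda's conjecture and its extensions (\cite{HM}, \cite{DPT}) suggest that almost nothing of it survives over $\Q$. We prove a statement of this kind for groups of any rank.\ps

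Let $G$ be a simply connected semisimple group over $\Q$ such that $G(\R)$ has discrete series. Restrictions of scalars from totally real fields are allowed. Fix a compact open subgroup $U=\prod_\ell U_\ell$ of $G(\A_f)$. Let $g_1,\dots,g_h$ represent $G(\Q)\backslash G(\A_f)/U$, and put $\Gamma_i=G(\Q)\cap g_iUg_i^{-1}$. The {\it mass} of $U$ is
$$m(U)=\Bigl|\sum_i\chi(\Gamma_i)\Bigr|,$$
where $\chi$ is the orbifold Euler characteristic. It is nonzero \cite{Ha}, and equals $\sum_i1/|\Gamma_i|$ when $G(\R)$ is compact. The {\it Minkowski number} $M(G)$ is the largest integer dividing $|G(\F_q)|$ for almost all primes $q$. Neither number involves $p$.

Now choose a prime $p$ and an embedding $\Qb\subset\Qpb$. Write $U=U^p\times K$, and let $K_1$ be the largest normal pro-$p$ subgroup of $K$. Let $\HH$ be the spherical Hecke ring at the primes $\ell\neq p$ where $U_\ell$ is hyperspecial. Denote by $\ZZ$ the set of eigensystems $x:\HH\rightarrow\Qb$ occurring in the cohomology of $G$ with tame level $U^p$, any level at $p$ and any algebraic weight (\S\ref{cohom}). The group $\Gal(\Qb/\Q)$ acts on $\ZZ$. The $p$-adic Hecke algebra $\T$ is the closure of the image of $\HH\otimes\Z_p$ in $\prod_{x\in\ZZ}\Zpb$. Two eigensystems are {\it congruent} if they have the same reduction $\HH\rightarrow\Fpb$. An eigensystem is {\it tame} if it occurs at level $U^pK_1$ in a weight which is trivial or fundamental.\medskip

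{\bf Definition:} {\it {\rm Linkage} is the equivalence relation on $\ZZ$ generated by congruence and Galois conjugation. {\rm Tame linkage} is the finer relation in which only tame eigensystems may be conjugated. A {\rm rational piece} is a Galois-stable subset $Y\subset\ZZ$ whose characteristic function $1_Y$ belongs to $\T[1/p]$.}\medskip

Thus rational pieces are the open and closed parts of $\Spec\,\T[1/p]$ whose classical points are stable under $\Gal(\Qb/\Q)$. Every linkage class is one (Lemma \ref{classpiece}). The {\it density} of a subset $Y$ is the limit, when it exists, of the proportion of the total cohomology of level $U^pK'$ and trivial weight which belongs to $Y$. Here $K'$ runs through a decreasing sequence of open normal subgroups of $K$ with trivial intersection.\medskip

{\bf Theorem}\,:\, {\it Put $B=M(G)\,m(U)$. There is a finite set $\Lambda$ of weights, depending only on $G$, with the following properties.
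\begin{itemize}
\item[(i)] Suppose that $G(\R)$ is compact, and let $p$ be any prime. Then $\ZZ$ is the disjoint union of at most $B$ minimal nonempty rational pieces. Each of them contains an eigensystem of level $U$ and weight in $\Lambda$. In particular, there are at most $B$ linkage classes.
\item[(ii)] Let $G$ be arbitrary as above, and suppose that $p\nmid M(G)$. There are finitely many tame linkage classes, and each has a density, which is an integral multiple of $1/B$. Each class of positive density contains an eigensystem of level $U$ and weight in $\Lambda$. If $G(\R)$ is compact, all classes have positive density.
\end{itemize}}\medskip

By contrast, the number of congruence classes grows with $p$, since distinct eigensystems of level $U$ are incongruent for large $p$. For a few groups the bound is the best possible.\medskip

{\bf Corollary}\,:\, {\it
\begin{itemize}
\item[(i)] Let $G$ be the group over $\Z$ of type $G_2$, $\Spin_7$, $\Spin_8$ or $\Spin_9$ with $G(\R)$ compact, and let $U=G(\widehat\Z)$. For every $p$, the only rational pieces are $\emptyset$ and $\ZZ$. Every automorphic representation of $G$ unramified outside $p$ is linked to the trivial representation, and tamely so if $p\geq11$.
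\item[(ii)] For the compact form of $F_4$ over $\Z$ there are at most $691$ linkage classes, for every $p$.
\item[(iii)] For $\Sp_{2g}(\Z)$ with $g\leq5$ and $p>2g+1$, some union of at most $2^g$ tame linkage classes has density $1$.
\end{itemize}}\medskip

The proof studies the function $d_Y(V)$ which counts the forms of level $U$ and weight $V$ belonging to $Y$, with signs if $G(\R)$ is not compact. The first ingredient is a version of Minkowski's bound (\S\ref{finiteorder}). Suppose that an integer-valued function of $V$ is a combination $\sum_s c(s)\chi_V(s)$ of character values at {\it rational} conjugacy classes of finite order. Then $M(G)c(1)$ is an integer.

The second ingredient is that $d_Y$ has this shape. For $p\nmid M(G)$ the reason is a mismatch (\S\ref{tame}). Reduction modulo $p$ does not distinguish algebraic representations of $K$ from smooth ones, whereas Galois conjugation acts on these two kinds in very different ways. For arbitrary $p$ and arbitrary rational pieces we use instead the Borel--Dwork criterion, on small $p$-adic discs of conjugacy classes (\S\ref{moments}, \S\ref{compact}). This gives more: a rational piece has its own trace formula, for every Hecke operator, with finitely many rational terms (Prop.~\ref{traceformula}). Section \ref{proofs} assembles these results.\ps

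We turn to earlier work. Mazur \cite{Ma} proved that the Hecke algebra of weight $2$ and prime level has connected spectrum. Dieulefait and Pacetti \cite{DP} joined Hilbert modular forms by chains of congruences. In those results the prime varies along the chain, as it does in Khare's reduction of the weight \cite{Kh}. The idea of conjugating a nebentypus in order to change the weight modulo $p$ is due to Dieulefait \cite{Di}, for $\GL_2$, and it is the closest antecedent of \S\ref{tame}. Hida \cite{Hi} plays Galois conjugation against $p$-adic analyticity inside an ordinary family. The argument of \S\ref{finiteorder} adapts Schur's use of a virtual character vanishing outside the identity; for this, and for $M(G)$, see Serre \cite{Se}. We know no earlier bound for linkage at one prime in higher rank.

The theorem falls well short of Maeda's conjecture. It gives no lower bound for an individual Galois orbit, and it concerns connected components, not irreducible ones. When $B>1$ it does not determine the classes.

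\section{Rational conjugacy classes of finite order}\label{finiteorder}

\subsection{Definitions} Let $C=\Spec\,\Q[G]^G$, so that $C(\Qb)$ is the set of semisimple conjugacy classes of $G(\Qb)$. Let $R$ be the ring of virtual characters of $G_{\Qb}$. Since $G$ is simply connected, $R$ is the polynomial ring $\Z[\chi_1,\dots,\chi_r]$ in the fundamental characters, and these are coordinates on $C_{\Qb}$. An element $\sigma\in\Gal(\Qb/\Q)$ acts on representations by $V\mapsto V^\sigma$, and permutes the $\chi_i$. A class $s$ lies in $C(\Q)$ if and only if
\begin{equation}\label{ratclass}
\sigma(\chi_i(s))=\chi_i^\sigma(s)\qquad\text{for all $i$ and all $\sigma$.}
\end{equation}

Let $\Sigma\subset C(\Q)$ be the set of rational classes of finite order. In a fixed faithful representation over $\Q$, such a class has a rational characteristic polynomial. Its order is therefore bounded, and $\Sigma$ is finite. We choose a finite set $\Lambda$ of irreducible representations whose characters span the space of functions $\Sigma\rightarrow\Qb$.

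\subsection{The Minkowski number} Let $\mathfrak t$ be the Lie algebra of a maximal torus of the split form of $G$, and $W$ the Weyl group. Let $J$ be the augmentation ideal of $\Q[\mathfrak t]^W$, and write $J/J^2=\bigoplus_dE_d$ according to the degree. The Galois group acts on each $E_d$ through diagram automorphisms. Steinberg's formula \cite[\S 11]{St} says that for almost all $q$
\begin{equation}\label{steinberg}
|G(\F_q)|=q^{N}\prod_d\det(q^d-\sigma_q\,|\,E_d),
\end{equation}
where $\sigma_q$ is a Frobenius element and $N$ is the number of positive roots.

If $\sigma_q$ acts trivially, the product is $\prod_i(q^{d_i}-1)$, the $d_i$ being the degrees of $W$. By Chebotarev's theorem, the $\ell$-adic valuation of this product is bounded on an infinite set of such $q$, and it is zero on such a set if $\ell$ is large. Hence $M(G)$ is well defined. A finite subgroup of $G(\Q)$ embeds in almost every $G(\F_q)$, so its order divides $M(G)$.

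\begin{lemma}\label{computeM} Suppose that $G$ is an inner form of a split group and that the $d_i$ are even. Then $M(G)=\prod_iw_{d_i}$, where $w_d$ is the denominator of $\frac12\zeta(1-d)$.
\end{lemma}

\begin{pf} By von Staudt's theorem, $v_2(w_d)=2+v_2(d)$. For $\ell$ odd, $v_\ell(w_d)$ equals $1+v_\ell(d)$ if $\ell-1$ divides $d$, and $0$ otherwise. Thus $v_\ell(q^d-1)\geq v_\ell(w_d)$ for every prime $q\neq\ell$. Equality holds for all even $d$ at once if $q$ generates $(\Z/\ell^2)^*$ for $\ell$ odd, or if $q\equiv3\bmod8$ for $\ell=2$. Now apply (\ref{steinberg}).
\end{pf}

\begin{prop}\label{minkowski} Let $c:\Sigma\rightarrow\Qb$ be a function such that
$$d(f):=\sum_{s\in\Sigma}c(s)f(s)$$
is an integer for every $f\in R$. Then $M(G)\,c(1)\in\Z$. If $c\neq0$, then $d(\chi_V)\neq0$ for some $V\in\Lambda$.
\end{prop}

\begin{pf} The last assertion follows from the choice of $\Lambda$. For the first, let $q$ be a large prime, let $\sigma\in\Gal(\Qb/\Q)$ be a Frobenius element at $q$, and let $\psi^q$ be the Adams operation, $(\psi^qf)(g)=f(g^q)$. For $s\in\Sigma$, the number $\chi_i(s)$ is a sum of roots of unity of order prime to $q$, so $\sigma(\chi_i(s))=\chi_i(s^q)$. By (\ref{ratclass}), the virtual characters $\psi^q\chi_i-\chi_i^\sigma$ vanish on $\Sigma$.

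In particular they lie in the augmentation ideal $I$ of $R$, and we can write
$$\psi^q\chi_i-\chi_i^\sigma=\sum_ja_{ij}\,(\chi_j-\chi_j(1)),\qquad a_{ij}\in R.$$
Put $f_q=\det(a_{ij})\in R$. If $s\in\Sigma$ and $s\neq1$, the matrix $(a_{ij}(s))$ kills the nonzero vector $(\chi_j(s)-\chi_j(1))_j$, so $f_q(s)=0$. Therefore
$$c(1)f_q(1)=d(f_q)\in\Z.$$

The matrix $(a_{ij}(1))$ is that of $\psi^q-\sigma$ acting on $I/I^2$. The exponential identifies the $I$-adic completion of $R\otimes\Q$ with the $J$-adic completion of $\Q[\mathfrak t]^W$. It is compatible with $\sigma$, and turns $\psi^q$ into the dilation of $\mathfrak t$ by $q$. By (\ref{steinberg}) we get $f_q(1)=q^{-N}|G(\F_q)|$. Thus $c(1)$ is rational, and its denominator divides $|G(\F_q)|$ for almost all $q$.
\end{pf}

\section{Cohomology and eigensystems}\label{cohom}

\subsection{Notation and conventions} The map $\gamma\mapsto(g_i^{-1}\gamma g_i)_p$ embeds $\Gamma_i$ in $K$. For a $K$-module $L$ we put
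$$H^*(U,L)=\bigoplus_iH^*(\Gamma_i,L).$$
The commutative ring $\HH$ acts on these groups, compatibly with long exact sequences; see \cite{AS} for this formalism.

Let $V$ be an algebraic representation of $G$ and $\tau$ a finite-dimensional smooth representation of $K$, both over $\Qb$. We put
$$H^*(U;V,\tau)=\bigoplus_iH^*(\Gamma_i,V\otimes\tau),$$
where $\Gamma_i$ acts on $V$ through $G(\Q)$ and on $\tau$ through $K$. For $\tau=\Qb[K/K']$ this is the cohomology of level $U^pK'$ and weight $V$. The set $\ZZ$ consists of the eigensystems of $\HH$ on all these spaces. We use two standard facts.
\begin{itemize}
\item[(a)] There is an $\HH$-linear isomorphism $H^*(U;V,\tau)\otimes\Qpb\simeq H^*(U,V\otimes\tau\otimes\Qpb)$, where on the right $K$ acts on $V\otimes\Qpb$ through $G(\Q_p)$. As $K$ preserves a lattice, each $x\in\ZZ$ takes values in $\Zpb$.
\item[(b)] Each $\sigma\in\Gal(\Qb/\Q)$ induces a $\sigma$-semilinear, $\HH$-equivariant isomorphism $H^*(U;V,\tau)\rightarrow H^*(U;V^\sigma,\tau^\sigma)$.
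\end{itemize}
A subscript $Y$ denotes the sum of the generalized eigenspaces for the $x\in Y$. In characteristic $p$ it refers to the reductions of these $x$.

\begin{lemma}\label{classpiece} A linkage class $Y$ is a rational piece.
\end{lemma}

\begin{pf} Let $\ZZ_0\subset\ZZ$ be finite. The image $\T_0$ of $\HH\otimes\Z_p$ in $\prod_{\ZZ_0}\Zpb$ is a finite $\Z_p$-algebra, hence a product of local rings. If $x,y\in\ZZ_0$ belong to the same factor, their reductions differ by an element of $\Gal(\Fpb/\F_p)$. Then $x$ is congruent to a Galois conjugate of $y$, so $x$ and $y$ are linked. Thus the restriction of $1_Y$ to $\ZZ_0$ lies in $\T_0$. As $\ZZ_0$ is arbitrary, $1_Y\in\T$.
\end{pf}

\section{Tame linkage}\label{tame}

In this section $p\nmid M(G)$, so the $\Gamma_i$ have no element of order $p$. Let $Y\subset\ZZ$ be a union of congruence classes. For a continuous finite-dimensional representation $L$ of $K$, over $\Qpb$ or $\Fpb$, put
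$$d_Y(L)=\sum_j(-1)^j\dim H^j(U,L)_Y.$$
Let $K^{\rm reg}$ be the set of $K$-conjugacy classes of elements of $K$ of finite order prime to $p$. Since $K_1$ is an open normal pro-$p$ subgroup, this set is in bijection with the set of $p$-regular classes of the finite group $K/K_1$.

\begin{lemma}\label{brauer} There is a function $c_Y:K^{\rm reg}\rightarrow\Qb$ such that, for every $L$ over $\Qpb$,
$$d_Y(L)=\sum_{s\in K^{\rm reg}}c_Y(s)\,\tr(s\,|\,L).$$
Moreover, $\ZZ$ has only finitely many congruence classes.
\end{lemma}

\begin{pf} Each $\Gamma_i$ acts properly and cocompactly on a contractible manifold with corners \cite{BS}, and the stabilizers have order prime to $p$. So its cohomology with coefficients in a $p$-adic lattice, or in the reduction of a lattice, is finitely generated and vanishes in large degrees.

Choose a $K$-stable lattice in $L$ over a large enough finite extension of $\Z_p$, with reduction $\overline L$. Localize the long exact sequence of multiplication by a uniformizer at each residual eigensystem. This shows that $d_Y(L)=d_Y(\overline L)$, and that the reduction of an eigensystem occurring for $L$ occurs for $\overline L$.

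The function $d_Y$ is additive in short exact sequences. The irreducible representations of $K$ over $\Fpb$ factor through $K/K_1$, so they are finite in number, which gives the last assertion. Their Brauer characters form a basis of the space of functions on $K^{\rm reg}$. Finally, the Brauer character of $\overline L$ is $s\mapsto\tr(s\,|\,L)$.
\end{pf}

For a single congruence class, nothing prevents $c_Y$ from involving elements whose order grows with $p$. Galois stability removes them.

\begin{prop}\label{tamerat} Suppose that $Y$ is a union of tame linkage classes. If $c_Y(s)\neq0$, then the image of $s$ in $C$ belongs to $\Sigma$.
\end{prop}

\begin{pf} Let $V$ be trivial or fundamental, let $\tau$ be a representation of $K/K_1$ over $\Qb$, and let $\sigma\in\Gal(\Qb/\Q)$. All eigensystems in $H^*(U;V,\tau)$ are tame, and the set of tame eigensystems of $Y$ is Galois-stable. By (a) and (b),
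$$d_Y(V\otimes\tau)=d_Y(V^\sigma\otimes\tau^\sigma).$$
The left side is an integer, so it is fixed by $\sigma$. Lemma \ref{brauer} therefore gives
$$\sum_s\sigma\bigl(c_Y(s)\chi_V(s)\bigr)\,\tr(s\,|\,\tau^\sigma)=\sum_sc_Y(s)\chi_{V^\sigma}(s)\,\tr(s\,|\,\tau^\sigma).$$
The characters of $K/K_1$ span the functions on $K^{\rm reg}$, whence
$$\sigma\bigl(c_Y(s)\chi_V(s)\bigr)=c_Y(s)\chi_{V^\sigma}(s)\qquad\text{for all }s.$$
For trivial $V$ this says that $c_Y(s)\in\Q$. If $c_Y(s)\neq0$ we may then divide by it, and the fundamental $V$ yield (\ref{ratclass}).
\end{pf}

\begin{lemma}\label{density} The density of $Y$ exists and equals $|c_Y(1)|/m(U)$. If $G(\R)$ is compact and $Y\neq\emptyset$, it is positive.
\end{lemma}

\begin{pf} Let $K'\subset K_1$ be open and normal in $K$. A nontrivial $s\in K^{\rm reg}$ has nontrivial image in $K/K'$, so
\begin{equation}\label{eulerlevel}
d_Y(\Qpb[K/K'])=c_Y(1)\,[K:K'].
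\end{equation}
Put $\Gamma_i'=\Gamma_i\cap K'$. By Shapiro's lemma,
$$\frac{\dim H^j(U,\Qpb[K/K'])}{[K:K']}=\sum_i\frac{b_j(\Gamma_i')}{[\Gamma_i:\Gamma_i']}.$$
As $K'$ shrinks, the $i$-th term tends to the $j$-th $L^2$-Betti number of $\Gamma_i$, by L\"uck's approximation theorem \cite{Lu}. This number is zero unless $j$ is half the dimension of the symmetric space, and then it equals $|\chi(\Gamma_i)|$ (\cite{Bo}, \cite{CG}). Hence the total cohomology has dimension $(m(U)+o(1))[K:K']$, of which only $o([K:K'])$ lies outside the middle degree. By (\ref{eulerlevel}), its $Y$-part has dimension $(|c_Y(1)|+o(1))[K:K']$.

If $G(\R)$ is compact, only $H^0$ is nonzero, and $d_Y\geq0$. If also $Y\neq\emptyset$, then $d_Y$ is positive on some irreducible representation over $\Fpb$. This representation is a constituent of $\Fpb[K/K_1]$, so $c_Y(1)>0$ by (\ref{eulerlevel}).
\end{pf}

\section{Measures with integral moments, after Borel and Dwork}\label{moments}

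A {\it measure} on a compact subset $\Omega\subset\Q_p^n$ is a continuous linear form on the Banach space $\mathcal C(\Omega,\Q_p)$ of continuous functions. The next lemma is an application of the determinant argument of \cite{Dw}. What matters is that $\rho$ does not depend on $\omega$, although $N_\omega$ may.

\begin{lemma}\label{dwork} Let $\mu$ be a measure on $\Omega$ and let $\rho\geq1$. Suppose that for every open and closed $\omega\subset\Omega$ there is an integer $N_\omega\geq1$ such that, for all $\alpha\in\mathbb N^n$,
$$\int_\omega y^\alpha\,d\mu\in N_\omega^{-1}\Z\qquad\text{and}\qquad\Bigl|\int_\omega y^\alpha\,d\mu\Bigr|_\infty\leq N_\omega\,\rho^{|\alpha|}.$$
Then $\mu$ is a $\Q$-linear combination of Dirac masses at points of $\Z^n\cap[-\rho,\rho]^n$.
\end{lemma}

\begin{pf} Assume first that $n=1$. Let $\omega$ have diameter at most $\epsilon<1/\rho$, fix $a\in\omega$, and put $u_j=\int_\omega y^jd\mu$. Row and column operations show that
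$$H_k:=\det(u_{i+j})_{0\leq i,j<k}=\det\Bigl(\int_\omega(y-a)^{i+j}d\mu\Bigr)_{0\leq i,j<k}.$$
So the integer $N_\omega^kH_k$ has $p$-adic absolute value at most $\|\mu\|^k\epsilon^{k(k-1)}$. Its archimedean absolute value is at most $k!\,N_\omega^{2k}\rho^{k(k-1)}$. The product of these bounds tends to $0$, so $H_k=0$ for all large $k$.

By Kronecker's criterion, $\sum u_jX^j$ is a rational function. Hence there is a nonzero polynomial $Q$ with $\int_\omega y^jQ(y)\,d\mu=0$ for all $j\geq0$. Polynomials are dense in $\mathcal C(\omega,\Q_p)$, so $Q\mu$ vanishes on $\omega$. Covering $\Omega$ by finitely many such $\omega$, we see that $\mu$ has finite support, and so is a combination of Dirac masses. Let $c\neq0$ be the mass at a point $b$, and choose $\omega$ isolating $b$ in the support. Then $cb^j\in N_\omega^{-1}\Z$ and $|cb^j|_\infty\leq N_\omega\rho^j$ for all $j\geq0$. It follows that $c\in\Q$, $b\in\Z$ and $|b|\leq\rho$.

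For general $n$, put $Q(X)=\prod_{|b|\leq\rho}(X-b)$, the product being over integers. The case $n=1$ applies to the image of $1_\omega\mu$ under the coordinate $y_i$, and gives $\int_\omega Q(y_i)\,d\mu=0$. This holds for every $\omega$, so $Q(y_i)\mu=0$ for each $i$. Thus $\mu$ has the asserted support, and its masses are rational by the hypothesis for $\alpha=0$.
\end{pf}

\section{Application to groups compact at infinity}\label{compact}

In this section $G(\R)$ is compact and $p$ is arbitrary.

\subsection{The trace measure} For an algebraic representation $V$, let $\AF(V)$ be the space of locally constant functions $f:G(\A_f)/U^p\rightarrow V$ such that $f(\gamma g)=\gamma f(g)$ for $\gamma\in G(\Q)$. It is an admissible representation of $G(\Q_p)$. The ring $\HH$ acts semisimply on it, and $\ZZ$ is the set of eigensystems on the various $\AF(V)$. Give $U$ volume $1$, and view elements of $\HH$ as $\Z$-valued, bi-$U^p$-invariant functions on $G(\A_f^p)$.

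Let $\Omega$ be the image of $K$ in $C(\Q_p)$. A locally constant function $\phi:\Omega\rightarrow\Q$ defines a class function on $K$. Integrating the action of $K$ against it gives a finite rank operator $[\phi]$ on $\AF(V)$, which commutes with $\HH$. For $T\in\HH$, the trace formula reads
$$\tr\bigl(T[\phi]\,|\,\AF(V)\bigr)=\sum_i\frac1{|\Gamma_i|}\sum_{\gamma\in G(\Q)}(T\otimes1_K)(g_i^{-1}\gamma g_i)\,\phi(\gamma)\chi_V(\gamma).$$
The right side is $\int_\Omega\phi\chi_V\,d\mu_T$, where $\mu_T$ is a finite combination of Dirac masses. These masses have denominators dividing $\prod_i|\Gamma_i|$, whatever $T$ is. For $T=1$, the mass at the identity class is $m(U)$.

An element $A\in\T[1/p]$ acts on $\AF(V)\otimes\Qpb$, by the scalar $A(x)$ on the eigenspace of $x$.

\begin{lemma}\label{measure} For $A\in\T[1/p]$ there is a unique measure $\mu_A$ on $\Omega$ such that, for all $\phi$ and $V$,
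$$\tr\bigl(A[\phi]\,|\,\AF(V)\otimes\Qpb\bigr)=\int_\Omega\phi\chi_V\,d\mu_A.$$
\end{lemma}

\begin{pf} We may assume that $A$ is the pointwise limit of a sequence $T_j\in\HH\otimes\Z_p$. Only finitely many eigensystems contribute to each trace, so the traces for $T_j$ converge to the trace for $A$. Taking $V$ trivial, we see that the $\mu_{T_j}$ converge on locally constant functions. They are uniformly bounded, hence converge on all continuous functions to a measure $\mu_A$. This gives the formula for every $V$. The case of trivial $V$ also gives uniqueness.
\end{pf}

\subsection{The trace formula of a rational piece}

\begin{prop}\label{traceformula} Let $Y$ be a rational piece and $T\in\HH$. There is a finitely supported function $c_{Y,T}:C(\Q)\rightarrow\Q$ such that, for every $V$,
$$\tr\bigl(T\,|\,\AF(V)^K_Y\bigr)=\sum_sc_{Y,T}(s)\chi_V(s).$$
The function $c_{Y,1}$ is supported on $\Sigma$.
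\end{prop}

\begin{pf} We show that $\mu:=\mu_{1_YT}$ is a rational combination of Dirac masses at points of $C(\Q)$. The formula is then the case $\phi=1$ of Lemma \ref{measure}.

The algebra $\Q[G]^G$ is spanned by the functions $g\mapsto\tr(ag\,|\,V)$, with $V$ defined over $\Q$ and $a\in{\rm End}_G(V)$. Choose generators $y_1,\dots,y_n$ of this form, attached to pairs $(V_k,a_k)$. They embed $\Omega$ in $\Q_p^n$. For $\alpha\in\mathbb N^n$, let $V^\alpha=\bigotimes_kV_k^{\otimes\alpha_k}$, with its endomorphism $a^\alpha$. Decomposing $V^\alpha$ into isotypic parts over $\Qb$, we obtain
\begin{equation}\label{moment}
\int_\Omega\phi\,y^\alpha\,d\mu=\tr\bigl(a^\alpha T[\phi]\,|\,\AF(V^\alpha)_Y\bigr).
\end{equation}
Since $Y$ is Galois-stable, $\AF(V^\alpha)_Y$ is defined over $\Q$, and this number is rational.

To bound it, consider the finite set
$$\Phi=G(\Q)\cap\bigcup_{i,i'}g_i\,({\rm supp}\,T\times K)\,g_{i'}^{-1},$$
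which does not depend on $\phi$. Fix a basis of each $V_k$. After replacing $a_k$ by an integral multiple, we may assume that all the matrices $a_k\gamma$, for $\gamma\in\Phi$, are integral. Let $\rho_0\geq1$ bound their row-sum norms and the dimensions of the $V_k$.

Given $\phi$, choose an open normal $K'\subset K$ such that $\phi$ factors through $K/K'$. Choose representatives $z_j$ of $G(\Q)\backslash G(\A_f)/U^pK'$ inside $\bigcup_ig_iU$. Evaluation at the $z_j$ embeds $\AF(V)^{K'}$ in $\bigoplus_jV$, and
$$(T[\phi]f)(z_j)=\sum_{j'}\sum_{\gamma\in\Phi}b_{jj'\gamma}\,\gamma f(z_{j'}),$$
with rational numbers $b_{jj'\gamma}$ independent of $V$. So $a^\alpha T[\phi]$ is the restriction of a matrix on $\bigoplus_jV^\alpha$ whose denominator is bounded in terms of $\phi$ alone. The norm and the size of this matrix are both $O_\phi(\rho_0^{|\alpha|})$. The number (\ref{moment}) is a sum of some of its eigenvalues. Being rational, it has a denominator bounded in terms of $\phi$, and it is $O_\phi(\rho_0^{2|\alpha|})$. Lemma \ref{dwork} now applies with $\rho=\rho_0^2$.

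Suppose finally that $T=1$, and let $s$ carry a mass $c\neq0$. Choose $\phi$ isolating $s$ in the support, and let $V$ be defined over $\Q$. Then $c\chi_V(s)$ is a fixed rational combination of traces of elements of $K/K'$ on $\AF(V)^{K'}_Y$. This is a $\Q$-vector space of dimension $O(\dim V)$, so $c\chi_V(s)$ has bounded denominator and is $O(\dim V)$. Applying this to the tensor powers of $V$ gives
$$\chi_V(s)\in\Z,\qquad|\chi_V(s)|\leq\dim V.$$
Now fix a faithful representation over $\Q$. Its exterior powers show that the eigenvalues of $s$ are algebraic integers. Its symmetric powers show that $1/\det(1-Xs)$ has no pole in $|X|<1$. By Kronecker's theorem the eigenvalues are roots of unity, so $s\in\Sigma$.
\end{pf}

\subsection{Positivity}

\begin{prop}\label{positive} If $Y$ is a nonempty rational piece, then $c_{Y,1}(1)>0$.
\end{prop}

\begin{pf} Put $D=\dim G$. Fix an embedding $G\subset\GL_n$ over $\Q$ with $K\subset\GL_n(\Z_p)$. Let $P_t\subset\Q[G]$ be the space of polynomials of degree at most $t$ in the matrix entries, on which $G$ acts by left translation. For large $t$, its dimension is a polynomial in $t$ of degree $D$.

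Let $s\neq1$ have finite order. It acts faithfully on the domain $\Qb[G]$, so every character of $\langle s\rangle$ occurs in some fixed $P_{t_0}\otimes\Qb$. Multiplication by an eigenvector then embeds any eigenspace of $s$ on $P_t$ in any eigenspace on $P_{t+t_0}$. Hence the dimensions of the eigenspaces on $P_t$ agree up to $O(t^{D-1})$, and $\chi_{P_t}(s)=O(t^{D-1})$. By Proposition \ref{traceformula},
\begin{equation}\label{asympt}
\dim\AF(P_t)^K_Y=c_{Y,1}(1)\dim P_t+O(t^{D-1}).
\end{equation}
It suffices to show that the left side is $\gg t^D$ for infinitely many $t$.\ps

Let $X=G(\Q)\backslash G(\A_f)/U^p=\coprod_i\Gamma_i\backslash K$. The ring $\HH\otimes\Z_p$ acts on $\mathcal C(X,\Q_p)$ by operators of norm at most $1$. For $f\in\AF(V)\otimes\Q_p$ and a linear form $\lambda$ on $V$, the function $g\mapsto\lambda(g_p^{-1}f(g))$ lies in $\mathcal C(X,\Q_p)$. These functions span a dense subspace, since they include the locally constant ones. It follows that the action of $\T$ extends by continuity to $\mathcal C(X,\Q_p)$. So $1_Y$ acts as a bounded $K$-equivariant idempotent $e$, which is nonzero because $Y\neq\emptyset$. Let $e'$ be a multiple of $e$ by a power of $p$ which has norm $1$.

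Put $K(m)=K\cap(1+p^mM_n(\Z_p))$. For $m_0$ large, $K(m_0)$ is a uniform pro-$p$ group acting freely on $X$, and $K(m_0+j)=K(m_0)^{p^j}$ for $j\geq0$. By duality, the reduction of $e'$ is a nonzero matrix over the local ring $\mathcal O=\F_p[[K(m_0)]]$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O$. The associated graded ring is a polynomial ring in $D$ variables \cite[Ch.~7]{DDMS}. Choose a nonzero entry of our matrix, of $\mathfrak m$-adic order $\nu$. On $\mathcal O/\mathfrak m^{p^j}$, multiplication by this entry has rank $\dim\mathcal O/\mathfrak m^{p^j-\nu}\gg p^{jD}$. As $\mathcal O/\mathfrak m^{p^j}$ is a quotient of $\F_p[K(m_0)/K(m_0+j)]$, we conclude that
\begin{equation}\label{rankmodp}
{\rm rank}\bigl(e'\,|\,\mathcal C(X/K(m),\F_p)\bigr)\gg p^{mD}\qquad(m\rightarrow\infty).
\end{equation}

Let $\PP_t\subset\mathcal C(X,\Z_p)$ be the lattice of functions which on each $\Gamma_i\backslash K$ are given by an element of $P_t\otimes\Q_p$. To $F\in\PP_t$ attach the form $f$ defined by $f(g)(g_pk)=F(gk)$ for $k\in K$. This is an $\HH$-linear isomorphism $\PP_t[1/p]\simeq\AF(P_t)^K\otimes\Q_p$. The lattice $\PP_t$ is saturated in $\mathcal C(X,\Z_p)$ and stable under $e'$.

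Take $m\geq m_0$ and $t=n^2p^m$. The polynomial $\binom{y-a-1}{p^m-1}$ maps $\Z_p$ to $\Z_p$, and by Lucas' congruence it reduces modulo $p$ to the characteristic function of $a+p^m\Z_p$. A product of such polynomials over the matrix entries gives an element of $P_t\otimes\Q_p$, integral on $K$, which lifts the characteristic function of any given coset of $K(m)$. Since $\Gamma_i$ acts freely on $K/K(m)$, the sum of its $\Gamma_i$-translates lifts the characteristic function of the corresponding point of $X/K(m)$. Hence $\PP_t/p\PP_t$ contains $\mathcal C(X/K(m),\F_p)$. By (\ref{rankmodp}),
$$\dim\AF(P_t)^K_Y={\rm rank}(e'\,|\,\PP_t)\geq{\rm rank}(e'\,|\,\PP_t/p\PP_t)\gg t^D.$$
Comparison with (\ref{asympt}) gives $c_{Y,1}(1)>0$.
\end{pf}

\section{Proof of the theorem}\label{proofs}

We begin with (i). Let $Y$ be a nonempty rational piece. By Proposition \ref{traceformula}, the integer $\dim\AF(V)^K_Y$ equals $\sum_{s\in\Sigma}c_{Y,1}(s)\chi_V(s)$ for every $V$. Propositions \ref{minkowski} and \ref{positive} show that
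$$b(Y):=M(G)\,c_{Y,1}(1)$$
is a positive integer, and that $\AF(V)^K_Y\neq0$ for some $V\in\Lambda$. The rational pieces form a Boolean algebra of subsets of $\ZZ$. The function $b$ is additive on it, and $b(\ZZ)=M(G)m(U)=B$. So this algebra is finite, with at most $B$ atoms. Linkage classes are disjoint nonempty rational pieces by Lemma \ref{classpiece}, so there are at most $B$ of them.\ps

For (ii), there are finitely many tame linkage classes by Lemma \ref{brauer}. Let $Y$ be one of them. By Proposition \ref{tamerat}, summing $c_Y$ along the fibres of $K^{\rm reg}\rightarrow C$ gives a function $c$ on $\Sigma$ with
$$d_Y(V)=\sum_{s\in\Sigma}c(s)\chi_V(s)$$
for every algebraic $V$. Only the identity of $K$ maps to the identity class, so $c(1)=c_Y(1)$. Proposition \ref{minkowski} gives $M(G)c_Y(1)\in\Z$, and by Lemma \ref{density} the density of $Y$ is $|M(G)c_Y(1)|/B$. If this is positive, then $c\neq0$, so $d_Y(V)\neq0$ for some $V\in\Lambda$. The last assertion is part of Lemma \ref{density}. $\square$\medskip

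It remains to deduce the corollary.

\begin{pf} Let $G$ be a simply connected group over $\Z$ with $G(\R)$ compact, and $U=G(\widehat\Z)$. Then $G$ is an inner form of a split group, its degrees are even, and the mass formula \cite{Gr} gives
$$m(U)=\prod_i\bigl|\tfrac12\zeta(1-d_i)\bigr|.$$
By Lemma \ref{computeM}, $B$ is the product of the numerators of these factors. For $d=2,4,6,8,10,12$ the factors are
$$\frac1{24},\quad\frac1{240},\quad\frac1{504},\quad\frac1{480},\quad\frac1{264},\quad\frac{691}{65520}.$$
The degrees of $G_2$, $\Spin_7$, $\Spin_8$ and $\Spin_9$ are respectively $(2,6)$, $(2,4,6)$, $(2,4,4,6)$ and $(2,4,6,8)$. In these four cases $B=1$, and $M(G)$ has no prime factor larger than $7$. This proves (i). The degrees of $F_4$ are $(2,6,8,12)$, so $B=691$, which is (ii).

For $\Sp_{2g}$, strong approximation gives $h=1$, and $\chi(\Sp_{2g}(\Z))=\prod_{i=1}^g\zeta(1-2i)$ by \cite{Ha}. For $g\leq5$, Lemma \ref{computeM} then gives $B=2^g$, and the prime factors of $M(G)$ are at most $2g+1$. The densities of the tame linkage classes add up to $1$, so (iii) follows.
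\end{pf}

\begin{remark}
\begin{itemize}
\item[(i)] Some dependence on $U$ is to be expected, since the inertial types away from $p$ give invariants of Galois orbits \cite{DPT}, and for large $p$ they should be preserved by congruences. One may hope that such local invariants account for all linkage classes. Our method uses only the identity Hecke operator and cannot show this. For instance, we do not know whether $691$ can be replaced by $1$ for $F_4$. The formulas of Proposition \ref{traceformula} for $T\neq1$ are further constraints, which we have not exploited.
\item[(ii)] The proof of Lemma \ref{measure} needs $1_Y\in\T[1/p]$. It does not apply to a union of irreducible components of $\Spec\,\T[1/p]$ which meets the remaining ones. This is why the theorem stops at connected components.
\end{itemize}
\end{remark}

\begin{thebibliography}{DDMS}
\bibitem[AS]{AS} A.~Ash and G.~Stevens, {\it Cohomology of arithmetic groups and congruences between systems of Hecke eigenvalues}, J. Reine Angew. Math. 365 (1986).
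\bibitem[Bo]{Bo} A.~Borel, {\it The $L^2$-cohomology of negatively curved Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985).
\bibitem[BS]{BS} A.~Borel and J.-P.~Serre, {\it Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, {\it Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985).
\bibitem[Ch]{Ch} G.~Chenevier, {\it Quelques courbes de Hecke se plongent dans l'espace de Colmez}, J. Number Theory 128 (2008).
\bibitem[Di]{Di} L.~Dieulefait, {\it Remarks on Serre's modularity conjecture}, Manuscripta Math. 139 (2012).
\bibitem[DP]{DP} L.~Dieulefait and A.~Pacetti, {\it Connectedness of Hecke algebras and the Rayuela conjecture: a path to functoriality and modularity}, arXiv:1402.6270.
\bibitem[DPT]{DPT} L.~Dieulefait, A.~Pacetti and P.~Tsaknias, {\it On the number of Galois orbits of newforms}, arXiv:1805.10361.
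\bibitem[DDMS]{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, {\it Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem[Dw]{Dw} B.~Dwork, {\it On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960).
\bibitem[Gr]{Gr} B.~Gross, {\it Groups over $\Z$}, Invent. Math. 124 (1996).
\bibitem[Ha]{Ha} G.~Harder, {\it A Gauss--Bonnet formula for discrete arithmetically defined groups}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\bibitem[Hi]{Hi} H.~Hida, {\it Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. 24 (2011).
\bibitem[HM]{HM} H.~Hida and Y.~Maeda, {\it Non-abelian base change for totally real fields}, Pacific J. Math., special issue (1997).
\bibitem[Kh]{Kh} C.~Khare, {\it Serre's modularity conjecture: the level one case}, Duke Math. J. 134 (2006).
\bibitem[Lu]{Lu} W.~L\"uck, {\it Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).
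\bibitem[Ma]{Ma} B.~Mazur, {\it Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem[Se]{Se} J.-P.~Serre, {\it Bounds for the orders of the finite subgroups of $G(k)$}, in {\it Group representation theory}, EPFL Press, 2007.
\bibitem[St]{St} R.~Steinberg, {\it Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\end{thebibliography}

\end{document}
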